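\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Go}{\mathring{G}}

\title{Sharp non-Gaussian corrections in the local law for Wigner matrices}
\author{Claude}
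\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the asymptotics of the cumulants of order $r\ge3$ of the rescaled fluctuation in the local semicircle law, on every scale $\eta$ above the eigenvalue spacing and up to the spectral edges. In the bulk, the cumulants of a complex Wigner matrix are $O(\eta^rN^{1-r/2})$, with an explicit coefficient, up to an error smaller than any power of $1/(N\eta)$. A real Wigner matrix has an additional universal term of order $(N\eta)^{1-r}$, which we compute for all $r$. Both facts follow from a complete asymptotic expansion. This sharpens a theorem of Erd\H{o}s and Kolupaiev and removes its hypothesis on the support of the entries.
\end{abstract}

\maketitle

{\footnotesize
\noindent\textit{Keywords:} Local Law, Cumulants, Loop Equations, Asymptotic Expansion.

\noindent\textit{2020 Mathematics Subject Classification:} 60B20, 15B52.\par}

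\section{Introduction}

Let $W$ be an $N\times N$ Wigner matrix, either real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$). The trace of a fixed polynomial in $W$ has Gaussian fluctuations as $N\to\infty$ \cite{AGZ}, and its cumulants of order $r\ge3$ are $O(N^{1-r/2})$ \cite{BM}. All eigenvalues contribute to such a trace. To observe only those within distance $\eta$ of an energy $E$, one uses the resolvent $G(z)=(W-z)^{-1}$ at $z=E+\ii\eta$. Let $m$ be the Stieltjes transform of the semicircle law. By the local law,
\begin{equation}\label{eq:X}
X:=\eta\big(\Tr G(z)-Nm(z)\big)
\end{equation}
is essentially of order one. He and Knowles \cite{HK1} proved that $X$ is asymptotically Gaussian on mesoscopic scales in the bulk. The deviation from Gaussianity is measured by the joint cumulants $\kappa_{p,q}(X)$ of $p$ copies of $X$ and $q$ copies of $\overline X$, where $r=p+q\ge3$.

The most precise estimates on these cumulants that we know of are due to Erd\H{o}s and Kolupaiev \cite{EK}. They assume that $E$ is in the bulk, that $\eta\ge N^{-1+\epsilon}$, and that the entry laws are not supported on the zero set of a nonzero polynomial. The last condition excludes all finitely supported laws. They prove
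\begin{equation}\label{eq:EK}
\kappa_{p,q}(X)=\frac{\eta^r}{N^{(r-2)/2}}K_{p,q}(z)\kappa_r^{\dd}+\frac{N^\xi}{N\eta}\,O\Big(\frac1{N^{(r-3)/2}}+\frac1{(N\eta)^{r-3}}\Big),
\end{equation}
where $K_{p,q}$ is explicit and $\kappa^\dd_r$ is the $r$-th cumulant of a normalized diagonal entry. For $\beta=2$ they also show that $|\kappa_{p,q}(X)|\lesssim N^{-1/2}\mathbf 1_{r=3}+N^{-1}$. For $\beta=1$ they compute $\kappa_{2,2}(X)$ at small $\eta$, where it is of order $(N\eta)^{-3}$. They also treat the case $pq=0$ sharply. The main term of \eqref{eq:EK} exceeds the error only if $\eta\gg N^{-1/(2r+2)}$, so the following problem remains.

\smallskip
\noindent\textbf{Question:} What is the leading behaviour of $\kappa_{p,q}(X)$, for general $p$ and $q$, at each scale above the eigenvalue spacing?
\smallskip

We answer this without any condition on the support. In the complex case we show that, in the bulk and for all $\eta\ge1/N$,
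\begin{equation}\label{eq:introC}
\kappa_{p,q}(X)=\frac{\eta^r}{N^{(r-2)/2}}\Big(K_{p,q}(z)\kappa_r^{\dd}+O(N^{-1/2})\Big)+O\big((N\eta)^{-D}\big)
\end{equation}
for every fixed $D$. Thus the contribution of the diagonal, when it does not vanish, dominates on all scales $\eta\ge N^{-1+\epsilon}$. In the real case, for $p,q\ge1$, one has to add
\begin{equation}\label{eq:introR}
\frac{c_{p,q}+O\big(\eta+(N\eta)^{-1}\big)}{\big(N\eta\sqrt{4-E^2}\big)^{r-1}},\qquad
c_{p,q}:=-\ii^{\,q-p}\,\frac{(r-2)!}{2^r}\binom{2r-2}{2p-1}.
\end{equation}
The two terms exchange dominance at $\eta=N^{-r/(4r-2)}$. The value $c_{2,2}=-5/2$ agrees with \cite{EK}. The value $c_{2,1}=\ii/2$ shows that the slowest cumulant in the real case decays like $(N\eta)^{-2}$ at small scales. Near the spectral edges a third explicit term appears. All of this is derived from an expansion to arbitrary order in $N^{-1/2}$.

For the covariance, subleading mesoscopic corrections were computed by He and Knowles \cite{HK2}, who also noticed that the universal corrections are absent for $\beta=2$. Complete expansions on the global scale are known for invariant ensembles \cite{BG}. For the sine-$\beta$ process, an expansion of multiplicative functionals in the inverse scale is given in \cite{Sine}.

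The proof in \cite{EK} is dynamical and ends with a moment matching step, which is where the support condition enters. We instead separate analysis from algebra. A recursive cumulant expansion, in the spirit of \cite{KKP,HK2}, shows that an expansion exists on all scales and that its coefficients are rational in $m$. We make no attempt to find cancellations in this step. A rational function is determined by its Laurent series at infinity, so the coefficients can then be studied through traces of polynomials. There we compare $W$ with a Gaussian matrix and locate the poles using the loop equations of \cite{ACKM,Ey,CE}. Factors $N^\xi$ are removed by a moment argument adapted from Bourgade, Mody and Pain \cite{BMP}; see also \cite{BH}, and see \cite{CMS} for earlier bounds of this kind for Wigner matrices. The shape of the edge term is known for $\beta$-ensembles \cite{KL}. The constant $c_{p,q}$ is the one suggested by Dyson's entropy correction $(1-\beta/2)\int\rho\log\rho$ to the Coulomb gas energy.

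\subsection*{Notations and conventions}
We write $[n]=\{1,\dots,n\}$, $x_+=\max(x,0)$, $\langle A\rangle=N^{-1}\Tr A$ and $\alpha=2/\beta$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the entry laws and on parameters declared fixed. They never depend on $N$, on the scales, or on spectral parameters. The relation $Y\prec Z$ means that $|Y|\le N^\xi Z$ with probability at least $1-N^{-D}$, for all fixed $\xi,D>0$ and large $N$. Divided differences are denoted by $F[z,w]=(F(z)-F(w))/(z-w)$. With $y(z):=\sqrt{z^2-4}\sim z$ at infinity,
\[
z=-m-\frac1m,\qquad y=z+2m=m-\frac1m,\qquad m'=\frac{m^2}{1-m^2},\qquad m''=-\frac2{y^3}.
\]
We abbreviate $m_j=m(z_j)$ and $y_j=y(z_j)$. Joint cumulants are denoted by $\kappa(\cdot,\dots,\cdot)$. We use the \emph{product formula} \cite{LS}: a cumulant whose arguments are products is a sum, over the partitions of the individual factors that connect all arguments, of the product of the cumulants of the blocks.

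\section{Main results}

The entries of $W=W^*=(w_{ab})$ with $a\ge b$ are independent. Diagonal entries have the law of $N^{-1/2}\chi_{\dd}$, and entries with $a>b$ have the law of $N^{-1/2}\chi_{\rm od}$. The variables $\chi_\dd$ and $\chi_{\rm od}$ do not depend on $N$.

\begin{assumption}\label{ass}
The variables $\chi_\dd,\chi_{\rm od}$ are centered, have finite moments of all orders, and $\E|\chi_{\rm od}|^2=1$. If $\beta=2$, then also $\E\chi_{\rm od}^2=0$.
\end{assumption}

The variance of $\chi_\dd$ is arbitrary, and may be zero. Let $\kappa_r^\dd$ be the $r$-th cumulant of $\chi_\dd$. For $z=E+\ii\eta$ and $r=p+q\ge3$ put
\[
K_{p,q}(z):=(-m')^p(-\overline{m'})^q,\qquad
L_{p,q}(z):=\Big(-\frac{2E}\beta\Big)^{r-1}\partial_E^{\,r-3}\Big[(m'')^p(\overline{m''})^q\Big].
\]
Set $\iota=1$ if $\beta=1$ and $pq\ne0$, and $\iota=0$ otherwise. Finally let
\begin{equation}\label{eq:scales}
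\sigma:=|z^2-4|^{1/2},\quad M:=N\eta\sigma,\quad
\cA:=\frac{\eta^r}{N^{(r-2)/2}\sigma^r},\quad
\cE:=\frac{\eta^r}{N^{r-2}\sigma^{5r-6}},\quad
\cB:=\frac1{M^{r-1}}.
\end{equation}
For $|E|\le2$, the number of eigenvalues within distance $\eta$ of $E$ is typically of order $M$.

\begin{theorem}\label{thm:main}
Let $W$ satisfy Assumption~\ref{ass}. Fix $p,q\ge0$ with $r=p+q\ge3$, and fix $\delta,C,D>0$. Let $X$ be given by \eqref{eq:X} and $c_{p,q}$ by \eqref{eq:introR}.

\emph{(i)} Uniformly in $|E|\le2-\delta$ and $1/N\le\eta\le C$,
\[
\kappa_{p,q}(X)=\frac{\eta^r}{N^{(r-2)/2}}\Big(K_{p,q}(z)\kappa_r^\dd+O(N^{-1/2})\Big)
+\iota\,\frac{c_{p,q}+O\big(\eta+(N\eta)^{-1}\big)}{\big(N\eta\sqrt{4-E^2}\big)^{r-1}}+O\big((N\eta)^{-D}\big).
\]

\emph{(ii)} Uniformly in $|E|\le2$ and $0<\eta\le C$ with $M\ge1/C$,
\begin{equation}\label{eq:main}
\begin{split}
\kappa_{p,q}(X)={}&\frac{\eta^r}{N^{(r-2)/2}}K_{p,q}(z)\kappa_r^\dd+\frac{\eta^r}{N^{r-2}}L_{p,q}(z)+\iota\,\frac{c_{p,q}}{M^{r-1}}\\
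&+O\Big(\frac{\cA}{\sqrt N\sigma^4}+\Big(\sigma^2+\frac1{N\sigma^3}\Big)\cE+\iota\Big(\frac\eta{\sigma^2}+\frac1M\Big)\cB+M^{-D}\Big).
\end{split}
\end{equation}
\end{theorem}

Part (i) implies all assertions of the main theorem of \cite{EK}. The three explicit terms in \eqref{eq:main} are $O(\cA)$, $O(\cE)$ and $O(\cB)$. With $\theta:=\sqrt N\sigma^4$ and $\tau:=\sigma^2/\eta$ we have
\begin{equation}\label{eq:ratios}
\cA=\sigma^2\theta^{r-2}\cE,\qquad \cB=\tau^{2r-2}M^{-1}\cE .
\end{equation}
Distinguishing whether $\theta\ge\log N$ and whether $\tau\ge M^{1/(2r)}$, one sees that the first three errors in \eqref{eq:main} are $o(\cA+\cE+\iota\cB)$ as $M\to\infty$.

When the leading coefficients vanish, for instance when $\kappa_r^\dd=0$, one needs further terms. The next theorem provides all of them and allows different spectral parameters. From now on $\eta$ and $\sigma$ denote any two scales with
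\begin{equation}\label{eq:adm}
0<\eta\le\sigma^2\le C_0,\qquad M=N\eta\sigma\ge1/C_0,
\end{equation}
for a fixed $C_0$. For fixed $C\ge1$ let
\[
\Omega_C:=\{z:\ |\Im z|\ge\eta/C,\ \ \sigma/C\le|y(z)|\le C\sigma\},\qquad
\Omega_C^\circ:=\{z\in\Omega_C:\ |\Re z|\le2+C|\Im z|\}.
\]
In Theorem~\ref{thm:main} the scales satisfy \eqref{eq:adm}, and $z,\bar z\in\Omega_1^\circ$.

\begin{theorem}[Complete expansion]\label{thm:exp}
Let $W$ satisfy Assumption~\ref{ass} and fix $r\ge3$. There are $N$-independent functions $\Phi_k(z_1,\dots,z_r)$, which are polynomials in $m_j^{\pm1}$ and $(1-m_im_j)^{-1}$ for $1\le i\le j\le r$, such that for every fixed $\Gamma$
\begin{equation}\label{eq:exp}
\kappa\big(\Tr G(z_1),\dots,\Tr G(z_r)\big)=\sum_{0\le k<\Gamma}N^{-k/2}\Phi_k+O\big(\eta^{-r}M^{-\Gamma/2}\big),
\end{equation}
uniformly in \eqref{eq:adm} and $z_j\in\Omega_C^\circ$. Moreover $\Phi_k=0$ for $k<r-2$. If $\beta=2$, only the denominators $1-m_j^2$ occur. In that case each $\Phi_k$ is bounded in the bulk, uniformly up to the real axis from both sides.
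\end{theorem}

\begin{remark}[Cumulants of $\Im X$]
By multilinearity, for $\beta=1$ the coefficient of $M^{1-r}$ in $\kappa_r(\Im X)$ is
\[
(-1)^{r+1}\frac{(r-2)!}{4^r}\sum_{p=1}^{r-1}\binom rp\binom{2r-2}{2p-1}\neq0 .
\]
\end{remark}

\begin{remark}[Limitations]
For $\iota=0$ and $M=N^{o(1)}$ the error $M^{-D}$ can exceed the explicit terms. We expect it to be exponentially small in $M$, but do not prove this. As in \cite{EK}, complex matrices with $\E\chi_{\rm od}^2\ne0$ are not covered.
\end{remark}

\section{Proof strategy}\label{sec:strategy}

We state three propositions and deduce the theorems from them. Their proofs occupy the rest of the paper. The following standard bounds hold for $z,w\in\Omega_C$:
\begin{equation}\label{eq:mbounds}
|m|\asymp1,\qquad |\Im m|\lesssim\sigma\asymp|1-m^2|,\qquad |1-m(z)m(w)|\ge1-|m(z)|\gtrsim\eta/\sigma .
\end{equation}
The last one follows from $1-|m|^2=|m|^2\Im z/\Im m$. On $\Omega_C^\circ$ we also have $|\Im m|\asymp\sigma$.

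Put $u_{ij}:=(1-m_im_j)^{-1}$. Let $\cF(a,e)$ be the linear span of the products of a Laurent polynomial in the $m_j$ with at most $a$ factors $u_{ij}$, at most $e$ of which have $i\neq j$. Let $\cR$ be the union of these spaces. With $\tau=\sigma^2/\eta\ge1$, \eqref{eq:mbounds} gives
\begin{equation}\label{eq:Fbound}
F\in\cF(a,e)\quad\Longrightarrow\quad |F|\lesssim\sigma^{-a}\tau^e\ \text{ on }\Omega_C .
\end{equation}
If all variables coincide, the factor $\tau^e$ can be omitted.

\subsection{Analytic step}
Expanding $G(z)=-\sum_nW^nz^{-n-1}$ in the left side of \eqref{eq:exp} gives a formal series $\cK_W(z_1,\dots,z_r)$ in the $1/z_j$. Its coefficients are Laurent polynomials in $N^{1/2}$.

\begin{proposition}\label{prop:A}
For $r\ge2$ there are $N$-independent $\Phi_k\in\cR$ for which \eqref{eq:exp} holds. The Laurent series of $\Phi_k$ at infinity is the coefficient of $N^{-k/2}$ in $\cK_W$.
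\end{proposition}

\subsection{Gaussian step}
Let $H$ be the GOE or GUE matrix with $N\E H_{ab}H_{cd}=\delta_{ad}\delta_{bc}+(\alpha-1)\delta_{ac}\delta_{bd}$. Let $A$ be a deterministic matrix of the same symmetry class. For an integer partition $\lambda$, possibly empty, denote its length by $\ell(\lambda)$ and its size by $|\lambda|$, and put $p_\lambda(A)=\prod_i\Tr A^{\lambda_i}$. For polynomials $f_1,\dots,f_b$,
\begin{equation}\label{eq:Klambda}
\begin{gathered}
\kappa\big(\Tr f_1(H+A),\dots,\Tr f_b(H+A)\big)=\sum_\lambda\cK_\lambda(f_1,\dots,f_b)\,p_\lambda(A),\\
\cK_\lambda\in N^{2-b-\ell(\lambda)}\C[N^{-1}].
\end{gathered}
\end{equation}
Indeed, Wick's formula gives a sum over connected ribbon graphs with $b$ vertices. Each edge contributes $1/N$, each face contributes $N$ or a factor $\Tr A^k$, and the Euler characteristic is at most $2$. Taking for $f_j$ the formal expansion of $(x-z_j)^{-1}$, we define $N$-independent series $\omega^g_\lambda$ by
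\[
\cK_\lambda(z_1,\dots,z_b)=\sum_{g\ge0}N^{2-b-\ell(\lambda)-g}\,\omega_\lambda^g(z_1,\dots,z_b).
\]
We write $\omega^g=\omega^g_\emptyset$. Let $e(b,g):=2b-2+g$ if $\beta=1$ and $g\ge1$, and $e(b,g):=0$ otherwise.

\begin{proposition}\label{prop:G}
\emph{(i)} Unless $\lambda=\emptyset$, $g=0$ and $b\le2$, we have
\[
\omega_\lambda^g(z_1,\dots,z_b)\in\cF\big(5b-6+3g+2\ell(\lambda),\,e(b,g)\big).
\]
Moreover $\omega^0_{(1)}(z)=-m'(z)$.

\emph{(ii)} In the setting of Theorem~\ref{thm:main}(ii), evaluate at $p$ copies of $z$ and $q$ copies of $\bar z$. Then
\begin{equation}\label{eq:lead0}
\omega^0=L_{p,q}(z)+O(\sigma^{8-5r}),
\end{equation}
and for $\beta=1$ and $pq\neq0$,
\begin{equation}\label{eq:lead1}
\sigma^{r-1}\eta^{2r-1}\omega^1=c_{p,q}+O(1/\tau).
\end{equation}
\end{proposition}

\subsection{Comparison step}

\begin{proposition}\label{prop:C}
As formal series,
\begin{equation}\label{eq:comp}
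\cK_W(z_1,\dots,z_r)=\sum_\pi\sum_{(\lambda_B)_{B\in\pi}}\varkappa\big((\lambda_B)_{B\in\pi}\big)\prod_{B\in\pi}\sum_{g_B\ge0}N^{2-|B|-\ell(\lambda_B)-g_B}\omega^{g_B}_{\lambda_B}(z_B),
\end{equation}
where $\pi$ runs over the set partitions of $[r]$. Each $\varkappa(\lambda^1,\dots,\lambda^s)$ is a polynomial in $N^{-1/2}$. We have $\varkappa(\emptyset)=1$, and $\varkappa=0$ if $s\ge2$ and some $\lambda^i$ is empty. With $n=\sum_i\ell(\lambda^i)$,
\begin{equation}\label{eq:vk}
\varkappa=O\big(N^{-(2s-2-n)_+/2}\big),\qquad \varkappa=O\big(N^{n-\sum_i|\lambda^i|/6}\big).
\end{equation}
If $s=n\ge3$, then $\varkappa=N^{1-s/2}\big(\kappa^\dd_s\mathbf 1_{\lambda^1=\dots=\lambda^s=(1)}+O(N^{-1/2})\big)$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:exp}]
Expand each $\varkappa$ in \eqref{eq:comp} in powers of $N^{-1/2}$. For a resulting term let
\[
s=|\pi|,\qquad n=\sum_B\ell(\lambda_B),\qquad g=\sum_Bg_B,\qquad d=2s-2-n .
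\]
Either $s=1$ and $d=-n$, or $s\ge2$ and $d\le s-2$. By \eqref{eq:vk}, the exponent of $N$ in this term is at most $2-r+d-d_+/2-g\le1-r/2$. It is also at most $r-g-\sum_B|\lambda_B|/6$. Hence only finitely many terms have a given order. By Proposition~\ref{prop:A}, those of order $N^{-k/2}$ add up to $N^{-k/2}\Phi_k$. Together with Proposition~\ref{prop:G}(i), this proves Theorem~\ref{thm:exp}.

For Theorem~\ref{thm:main}(ii), multiply \eqref{eq:exp} by $\eta^r$ and take $\Gamma\ge2D+2r$. By \eqref{eq:Fbound} and Proposition~\ref{prop:G}(i), each of the finitely many terms is bounded by a constant times
\[
T\,(N\sigma^3)^{-g}\quad\text{if $g=0$ or $\iota=0$},\qquad T\,M^{-g}\tau^{2(r-s)}\quad\text{otherwise},
\]
where $T:=\cE\,\sigma^{2s-2}(N\sigma^2)^dN^{-d_+/2}$. Recall that $\sigma\lesssim1$ and $N\sigma^2\gtrsim N\sigma^3\ge M\gtrsim1$. Therefore
\[
T=\cE(N\sigma^2)^{-n}\quad(s=1),\qquad T\lesssim\cE\sigma^2\theta^{d_+}\quad(s\ge2).
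\]
Here $d_+\le r-2$, with equality only if $s=n=r$. Put $\mathrm{Err}:=\cA/\theta+(\sigma^2+(N\sigma^3)^{-1})\cE$.

\smallskip
\noindent\underline{$g=0$.} The term with $s=1$, $n=0$ is $\eta^rN^{2-r}\omega^0$, which is given by \eqref{eq:lead0}. The terms with $s=n=r$ add up to $\eta^rN^{1-r/2}K_{p,q}\kappa_r^\dd+O(N^{-1/2}\cA)$. All others are $O(\cE/(N\sigma^2)+\cE\sigma^2(1+\theta^{r-3}))$. By \eqref{eq:ratios} these errors are $O(\mathrm{Err})$.

\smallskip
\noindent\underline{$g\ge1$, $\iota=0$.} These terms are $O((\cE+\cA)/(N\sigma^3))=O(\mathrm{Err})$, since $\theta\lesssim N\sigma^3$.

\smallskip
\noindent\underline{$g\ge1$, $\iota=1$.} The term with $(s,n,g)=(1,0,1)$ is $\eta^rN^{1-r}\omega^1=\cB(c_{p,q}+O(1/\tau))$ by \eqref{eq:lead1}. The other terms with $s=1$ are $O(\cB/M)$. For $s\ge2$ we have $s\ge d_++2$, so the term is at most of order
\[
M^{-1}\cE\sigma^2\theta^{d_+}\tau^{2(r-2-d_+)}\le M^{-1}\cE\sigma^2\big(\tau^{2r-4}+\theta^{r-2}\big)=\sigma^2\tau^{-2}\cB+\cA/M .
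\]
If $M\ge\theta$, then $\cA/M\le\mathrm{Err}$. If $M<\theta$, then $\tau>\sqrt N/\sigma\gtrsim\theta$, so $\cA\lesssim\cB$ by \eqref{eq:ratios}.

\smallskip
This proves (ii). In the bulk we have $\sigma\asymp1$, $\sigma=\sqrt{4-E^2}+O(\eta)$ and $N^{2-r}\le N^{-(r-1)/2}$, so (i) follows.
\end{proof}

\section{Expansion on all scales}\label{sec:A}

In this section we prove Proposition~\ref{prop:A}. Put
\[
\vartheta:=M^{-1/2},\qquad\psi:=\sigma\vartheta,\qquad\text{so that}\qquad\frac1{N\eta}=\psi\vartheta=\frac{\psi^2}\sigma,\qquad N^{-1/2}=\psi\sqrt{\eta/\sigma}.
\]
Note that $\psi\lesssim\vartheta\lesssim1$ and $\eta/\sigma\le\sqrt\eta\lesssim1$. Let $\Go:=G-m$ and $t:=\langle G\rangle-m$. The local semicircle law \cite[Theorem~2.6 and Section~10]{BK} states that
\[
\Go_{ab}\prec\sqrt{\frac{|\Im m|}{N|\Im z|}}+\frac1{N|\Im z|},\qquad t\prec\frac1{N|\Im z|},
\]
uniformly for bounded $z$ with $|\Im z|\gtrsim1/N$. Hence $\Go_{ab}\prec\psi$ and $t\prec(N\eta)^{-1}$ on $\Omega_C$.

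\subsection{Monomials}
A \emph{monomial} is a product
\[
P=\prod_{i=1}^n\Go_{a_ib_i}(z_i)\prod_{i=n+1}^{n+n'}t(z_i),
\]
in which the $a_i,b_i$ are taken from an ordered list of $v$ labels. In $\E P$ the labels are evaluated at a uniformly random increasing $v$-tuple in $[N]$, independent of $W$. We keep track of the order because $\chi_{\rm od}$ and $\overline{\chi_{\rm od}}$ may have different laws. Define
\[
n(P):=n,\qquad d(P):=n+2n',\qquad\Lambda(P):=\psi^n(N\eta)^{-n'} .
\]
Then $\E|P|\prec\Lambda(P)$. We call $P$ \emph{tracial} if $n=0$.

We apply the following operations to analytic functions of the spectral parameters. The \emph{cost} of an operation is the factor by which it can increase a supremum norm, up to constants.
\begin{itemize}
\item Identifying variables and multiplying by $m$ or by a constant cost $1$. Multiplying by $1/y$ costs $1/\sigma$.
\item Multiplying by $m[z,w]=m(z)m(w)/(1-m(z)m(w))$ costs $\sigma/\eta$. Multiplying by $\partial_wm[z,w]$ costs $\sigma/\eta^2$.
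\item A derivative or a divided difference in one variable costs $1/\eta$.
\end{itemize}
The last item is Cauchy's estimate: since $\eta\le\sigma^2$, a neighbourhood of $\Omega_C$ of radius $c\eta$ lies in some $\Omega_{C'}$. The same holds for $\Omega^\circ_C$. All statements below are made for every $C$, so this enlargement is harmless. The operations preserve $\cR$; see Lemma~\ref{lem:rules}. Let $\cR_0\subset\cR$ consist of the functions that are also analytic at infinity and vanish when any one variable is infinite.

\begin{lemma}\label{lem:step}
For every monomial $P\ne1$ and every $D>0$ we have, on $\Omega_C$,
\begin{equation}\label{eq:step}
\E P=\sum N^{-\nu/2}\,\cT\,\E P'+O(N^{-D}).
\end{equation}
The sum is finite, the $P'$ are monomials, the $\nu\ge0$ are integers, and each $\cT$ is an $N$-independent composition of the above operations that maps $\cR_0$ to $\cR_0$. With $\gamma:=\nu+d(P')-d(P)$, each term has the following properties.

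\emph{(a)} We have $\gamma\ge0$, and $\gamma=0$ only if $d(P')<d(P)$.

\emph{(b)} The \emph{relative cost} $N^{-\nu/2}\operatorname{cost}(\cT)\Lambda(P')/\Lambda(P)$ is $O(\vartheta^\gamma)$.

\emph{(c)} If $P$ is tracial and $P'$ is not, the relative cost is $O(\vartheta^\gamma\sqrt{\eta/\sigma})$.

\noindent For each $k$, the terms with $\gamma\le k$ do not depend on $D$ once $D$ is large.
\end{lemma}

\begin{proof}
We differentiate by the rule $\partial_{ab}G_{ij}=-G_{ia}G_{bj}$. The cumulant expansion \cite{KKP,HK1} reads
\begin{equation}\label{eq:cumexp}
\E[w_{ac}F]=\sum_{l=2}^{l_0}\frac{N^{-l/2}}{(l-1)!}\sum_{\mathbf b\in\{ac,ca\}^{l-1}}\kappa(ac,\mathbf b)\,\E\,\partial_{\mathbf b}F+O\big(N^{-l_0/2}\big),
\end{equation}
where $\kappa(ac,\mathbf b)$ is the cumulant of the corresponding entries of $\sqrt NW$. It holds if the derivatives of $F$ are bounded by a power of $N$, and are $\prec1$ uniformly when $w_{ac}$ is replaced by any value of modulus at most $N^{-1/3}$. Products of resolvent entries and factors $t$ satisfy this. Indeed, the bound $\max|G_{ij}|\prec1$ survives such a replacement by the resolvent expansion, and $N^{-1}|(G^2)_{ij}|\lesssim(N\eta)^{-1}\max_k|G_{kk}|$ by the Ward identity.

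We call $N^{-1}\E(\partial_{ca}+(\alpha-1)\partial_{ac})F$ the Gaussian part of \eqref{eq:cumexp}. The remaining terms, denoted by NG, have $l\ge3$, or $l=2$ and $c=a$. In all terms we write products of resolvents as divided differences and then substitute $G=m+\Go$. Every variable of $P$ occurs in every resulting term, which is why $\cR_0$ is preserved.

\smallskip
\noindent\underline{$P$ is not tracial.} Write $P=\Go_{ab}(z)Q$. The identity $\Go=-m(WG+mG)$ and \eqref{eq:cumexp} give
\[
\E P=m\,\E\Big[tG_{ab}Q+\frac{\alpha-1}N(G^2)_{ab}Q-\frac1N\sum_cG_{cb}\big(\partial_{ca}+(\alpha-1)\partial_{ac}\big)Q\Big]+\mathrm{NG}.
\]
In the third term, either a factor $t(w)$ of $Q$ is replaced by $\alpha N^{-2}(G(w)^2G(z))_{ab}$, or a factor $\Go_{ij}(w)$ is replaced by
\begin{equation}\label{eq:contr}
N^{-1}(G(w)G(z))_{ib}G_{aj}(w)+(\alpha-1)N^{-1}(G(w)G(z))_{jb}G_{ia}(w).
\end{equation}
Consider the first two terms and the replacement of $t(w)$. When $m$ is chosen in $G=m+\Go$, each has $\gamma=1$ and relative cost at most $(N\eta\psi)^{-1}=\vartheta$. Choosing $\Go$ instead raises $\gamma$ by one and gives a factor $\psi\lesssim\vartheta$. The same remark applies to the single resolvents in \eqref{eq:contr}. For the product in \eqref{eq:contr}, the part $m[z,w]$ gives $\gamma=0$ and relative cost $\sigma/(N\eta\psi^2)=1$. The part $\Go[z,w]$ gives $\gamma=1$ and relative cost $\vartheta$.

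The terms NG have the form $mN^{-l/2}\sum_c\kappa(ac,\mathbf b)\E\,\partial_{\mathbf b}(G_{cb}Q)$, up to constants. Call $c$ \emph{old} if it equals one of the $v$ labels, and \emph{new} otherwise. The sum over new $c$ equals $(N-v)/(v+1)$ times the sum over the $v+1$ positions of a new label in the list. The cumulant depends only on this position. We thus obtain prefactors $N^{-\nu_0/2}$, with $\nu_0=l$ for old $c$ and $\nu_0\in\{l-2,l\}$ for new $c$. In particular $\nu_0\ge1$.

Since $\partial_{ab}t(w)=-N^{-1}\partial_wG_{ba}(w)$, a differentiated factor $t(w)$ becomes $N^{-1}\partial_w$ applied to a polynomial in the entries of $G(w)$. The cost $(N\eta)^{-1}$ of this operation equals the weight of $t$ in $\Lambda$. It raises $\nu$ by two, while the loss of $t$ lowers $d$ by two. Therefore $\gamma=\nu_0+n(P')-n(P)$, and the relative cost is
\begin{equation}\label{eq:NGcost}
N^{-\nu_0/2}\psi^{n(P')-n(P)}=(\eta/\sigma)^{\nu_0/2}\psi^\gamma .
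\end{equation}
It remains to check that $\gamma\ge0$. At most $l-1$ factors of $Q$ are differentiated, so $n(P)-n(P')\le l$. This settles old $c$. If $c$ is new, then $G_{cb}$ is off-diagonal and can disappear only if it is differentiated. Moreover, an entry of $Q$ that is differentiated exactly once leaves an off-diagonal entry with index $c$. Hence $n(P)-n(P')\le\lfloor l/2\rfloor\le l-2$.

\smallskip
\noindent\underline{$P$ is tracial.} Write $P=t(z)Q$ and set
\[
Y:=\langle WG\rangle+\langle G\rangle^2=t(y+t),\qquad\text{so that}\qquad t=(Y-t^2)/y .
\]
If $Q$ is a polynomial in variables $t(z_i)$, then \eqref{eq:cumexp} gives
\begin{equation}\label{eq:Y}
\E[YQ]=-\frac{\alpha-1}N\E\big[\langle G^2\rangle Q\big]-\frac\alpha{N^2}\sum_i\E\Big[\langle G(z)G(z_i)^2\rangle\frac{\partial Q}{\partial t(z_i)}\Big]+\mathrm{NG}.
\end{equation}
The explicit terms involve only tracial monomials. After division by $y$, the deterministic parts $m'$ and $\partial_{z_i}m[z,z_i]$ of the two traces give $\gamma=0$ and relative cost $1$. Their random parts, and the term $t^2Q/y$, give $\gamma=2$ and relative cost $(N\eta\sigma)^{-1}=\vartheta^2$.

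The terms NG have the form $N^{-1-l/2}\sum_{a,c}\kappa(ac,\mathbf b)\E\,\partial_{\mathbf b}(G_{ca}Q)$. As before they have prefactors $N^{-\nu_0/2}$, with $\nu_0=l$ for $a=c$ and $\nu_0\in\{l-2,l\}$ for $a\ne c$. Now $\gamma=\nu_0+n(P')-2$. Since $N\eta/\sigma=\psi^{-2}$, the relative cost is again given by the right side of \eqref{eq:NGcost}. Clearly $\gamma\ge0$ unless $l=3$ and $a\neq c$. In that case $a$ occurs exactly three times as an index of a resolvent entry. Some entry is then off-diagonal, so $n(P')\ge1$ and $\gamma\ge0$.

\smallskip
All terms with $\nu=0$ have $\gamma\ge1$, which completes the proof of (a). Finally $\gamma\ge l-2-d(P)$ in NG, which gives the last assertion.
\end{proof}

\subsection{Iteration}
Set $R_{1,k}:=\mathbf 1_{k=0}$. For $P\ne1$ define
\[
R_{P,k}:=\sum_{\gamma\le k}\cT R_{P',k-\gamma},
\]
where the sum runs over the terms of \eqref{eq:step}. By (a), this defines $R_{P,k}\in\cR_0$ by lexicographic induction on $(k,d(P))$. By (b), the same induction gives
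\begin{equation}\label{eq:Rbound}
N^{-(d(P)+k)/2}|R_{P,k}|\lesssim\Lambda(P)\vartheta^k\quad\text{on }\Omega_C .
\end{equation}
The remainders $\Delta_{P,\Gamma}:=\E P-\sum_{k<\Gamma}N^{-(d(P)+k)/2}R_{P,k}$ satisfy
\begin{equation}\label{eq:rem}
\Delta_{P,\Gamma}=\sum N^{-\nu/2}\,\cT\Delta_{P',(\Gamma-\gamma)_+}+O(N^{-D}).
\end{equation}
We have $\Delta_{P,0}\prec\Lambda(P)$, and $\Lambda(P)\vartheta^\Gamma$ is bounded below by a fixed negative power of $N$. Induction on $(\Gamma,d(P))$ therefore yields
\begin{equation}\label{eq:remprec}
\Delta_{P,\Gamma}\prec\Lambda(P)\vartheta^\Gamma\quad\text{on }\Omega_C .
\end{equation}

We claim that for tracial $P$ this holds on $\Omega_C^\circ$ with $\lesssim$ in place of $\prec$. If $\eta\ge N^{-1/2}$, then $M\ge N^{1/4}$, and it suffices to use \eqref{eq:remprec} with $\Gamma+1$ together with \eqref{eq:Rbound}. For smaller $\eta$ we use the following bound, which is proved in Appendix~\ref{app:mom}.

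\begin{lemma}\label{lem:mom}
If $\eta\le N^{-1/2}$, then $\E|t(z)|^{2k}\lesssim(N\eta)^{-2k}$ on $\Omega_C^\circ$ for every fixed $k$.
\end{lemma}

By H\"older's inequality this gives the claim for $\Gamma=0$. We repeat the induction based on \eqref{eq:rem}, now among tracial monomials. For non-tracial $P'$ we use \eqref{eq:remprec} and property (c). The extra factor $\sqrt{\eta/\sigma}\le N^{-1/8}$ absorbs the loss $N^\xi$. This proves the claim.

Now take $P=\prod_{j\le n}t(z_j)$ and multiply by $N^n$. We obtain
\[
\E\prod_{j=1}^n\big(\Tr G(z_j)-Nm_j\big)=\sum_{k<\Gamma}N^{-k/2}R_{P,k}+O\big(\eta^{-n}M^{-\Gamma/2}\big)\quad\text{on }\Omega_C^\circ,
\]
and the $k$-th term is $O(\eta^{-n}M^{-k/2})$. Cumulants are polynomials in moments, so \eqref{eq:exp} follows with $\Phi_k\in\cR_0$. By \eqref{eq:remprec} it also holds on $\Omega_C$, with an additional factor $N^\xi$ in the error. The Laurent series of $\Phi_k$ is identified in Appendix~\ref{app:ident}, which completes the proof of Proposition~\ref{prop:A}.\qed

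\section{Loop equations: poles and leading terms}\label{sec:G}

We now study $\omega^g=\omega^g_\emptyset$, starting from $\omega^0(z)=m(z)$. Gaussian integration by parts, that is, \eqref{eq:Y} without NG, gives the classical loop equations \cite{CE,BG}. For $J=(z_1,\dots,z_n)$ and $(n,g)\ne(0,0)$,
\begin{equation}\label{eq:loop}
\begin{split}
-y(z)\omega^g(z,J)={}&\omega^{g-2}(z,z,J)+{\sum}'\omega^h(z,I)\,\omega^{g-h}(z,J\setminus I)+(\alpha-1)\partial_z\omega^{g-1}(z,J)\\
&+\alpha\sum_{j=1}^n\partial_{z_j}\frac{\omega^g(z,J\setminus z_j)-\omega^g(J)}{z-z_j}.
\end{split}
\end{equation}
Here $\omega^g=0$ for $g<0$. The sum ${\sum}'$ runs over $0\le h\le g$ and $I\subset J$, and omits the terms containing a factor $\omega^0(z)$. This is a recursion in $n+g$. Its first steps give the well-known formulas
\begin{equation}\label{eq:base}
\begin{gathered}
\omega^1(z)=-(\alpha-1)\frac{m'}y,\qquad
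\omega^0(z_1,z_2)=\alpha m_1'm_2'u_{12}^2=\frac\alpha{2(z_1-z_2)^2}\Big(\frac{z_1z_2-4}{y_1y_2}-1\Big),\\
\omega^0(z_1,z_2,z_3)=-2\alpha^2\,\frac{z_1z_2+z_1z_3+z_2z_3+4}{(y_1y_2y_3)^3}.
\end{gathered}
\end{equation}
In particular $2\omega^0(z,w)+\alpha(z-w)^{-2}=\alpha\,y(z)^{-1}\partial_w\big(y(w)/(z-w)\big)$. So if $g\ge1$ or $n\ge3$, we may also omit from ${\sum}'$ the terms containing a factor $\omega^0(z,z_j)$, provided that the last sum in \eqref{eq:loop} is replaced by
\begin{equation}\label{eq:loop2}
\alpha\sum_{j=1}^n\partial_{z_j}\Big(y_j\,\frac{\omega^g(z,J\setminus z_j)/y(z)-\omega^g(J)/y_j}{z-z_j}\Big).
\end{equation}
We call this the \emph{reduced} loop equation.

\subsection{Orders of the poles}

\begin{lemma}\label{lem:rules}
Identifying two variables preserves $\cF(a,e)$. A derivative or a divided difference in one variable maps $\cF(a,e)$ to $\cF(a+2,e+1)$. For $k\ge0$, the vector field $V=\sum_jz_j^k\partial_{z_j}$, summed over all variables, maps $\cF(a,e)$ to $\cF(a+2,e)$.
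\end{lemma}

\begin{proof}
The first claim is clear. The divided difference between $z_i$ and a new variable $z_j$ equals $m_im_ju_{ij}$ times the divided difference between $m_i$ and $m_j$. The latter obeys the Leibniz rule and preserves Laurent polynomials. It sends $u_{ii}$ to $(m_i+m_j)u_{ii}u_{jj}$ and $u_{ik}$ to $m_ku_{ik}u_{jk}$. The second claim now follows from the identity
\[
u_{ij}u_{ik}u_{jk}=u_{ii}\big(u_{ik}u_{jk}+m_im_ju_{ij}u_{jk}-m_i^2u_{ij}u_{ik}\big),
\]
and a derivative is a divided difference followed by an identification.

For the third claim, $Vm_i\in\cF(1,0)$ and $Vu_{ii}\in\cF(3,0)$. For $i\ne j$,
\[
Vu_{ij}=-m_im_ju_{ij}^2\,\frac{z_i^ky_j+z_j^ky_i}{y_iy_j}.
\]
The numerator is a Laurent polynomial that vanishes when $m_j=1/m_i$, so it is divisible by $1-m_im_j$. Hence $Vu_{ij}\in\cF(3,1)$.
\end{proof}

Part (ii) of the next lemma is classical \cite{ACKM,Ey}. We include its proof because we need the degree bound.

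\begin{lemma}\label{lem:poles}
\emph{(i)} If $(r,g)\ne(1,0)$, then $\omega^g(z_1,\dots,z_r)\in\cF(5r-6+3g,\,2r-2+g)$.

\emph{(ii)} Suppose that $g=0$ or $\beta=2$, and that $(r,g)\ne(1,0),(2,0)$. Then $\omega^g(z_1,\dots,z_r)$ is a sum of terms $f(z_1,\dots,z_r)\prod_jy_j^{-k_j}$, with $f$ a polynomial, $k_j\ge1$ odd, and $\sum_jk_j\le5r-6+3g$.

\emph{(iii)} Let $b,n\ge1$. Expand $\omega^g(z_1,\dots,z_b,w_1,\dots,w_n)$ at infinity in all the $w_i$. Then every coefficient belongs to $\cF(5b-6+3g+2n,\,e(b,g))$.
\end{lemma}

Parts (i) and (ii) give Proposition~\ref{prop:G}(i) for $\lambda=\emptyset$.

\begin{proof}
We use induction on the number of variables plus $g$.

(i) The cases $(r,g)=(1,1),(2,0)$ are in \eqref{eq:base}. In all other cases, Lemma~\ref{lem:rules} shows that every term on the right of \eqref{eq:loop} lies in $\cF(5n-2+3g,\,2n+g)$. Divide by $y$, using $1/y\in\cF(1,0)$.

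(ii) The case $(3,0)$ is in \eqref{eq:base}. Otherwise we use the reduced equation, in which the term with $\alpha-1$ is absent. The first two terms on its right side contain an even power of $y(z)$ and have total degree at most $5n-2+3g$ in the $1/y$'s. For $(n,g)=(0,2)$ this uses $\omega^0(z,z)=\alpha y^{-4}$.

In \eqref{eq:loop2} we take the divided difference of polynomials times $y^{-2l}=(z^2-4)^{-l}$ with $l\ge1$. This gives polynomials times $y(z)^{-2l'}y_j^{-2l''}$, where $l'\ge0$, $l''\ge1$ and $l'+l''\le l+1$. We then multiply by $y_j$, differentiate in $z_j$ and divide by $y(z)$. The exponents become $2l'+1$ and $2l''+1$. Their sum is at most $(2l-1)+5$, as required.

(iii) The cases $(b,n,g)=(1,1,0),(2,1,0)$ are read off from \eqref{eq:base}. Otherwise apply \eqref{eq:loop} with $z=w_n$ and expand in the $w_i$. Division by $y(w_n)$ and derivatives in the $w_i$ only form finite linear combinations of coefficients. So do divided differences between two of the $w_i$. Write $a=5b-6+3g+2n$ and $e=e(b,g)$.

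By induction, the coefficients of the first and third terms lie in $\cF(a,e)$, and so do those of the summands in the last sum that belong to a variable $w_i$. The same is true of a product in ${\sum}'$ if all the $z_j$ are in one factor. If the $z_j$ are split between the two factors, the coefficients lie in $\cF(5b-12+3g+2(n+1),e)\subset\cF(a,e)$. The terms $\omega^g(z,J\setminus z_j)(z-z_j)^{-2}$ have one variable $z_j$ fewer in $\omega^g$, and the second factor has polynomial coefficients. They are covered by induction, or are polynomials if $b=1$. The remaining terms add up to
\[
-\alpha\sum_{j=1}^b\partial_{z_j}\frac{\omega^g(J)}{z-z_j}=-\alpha\sum_{k\ge0}z^{-k-1}\sum_{j=1}^b\partial_{z_j}\big(z_j^k\,\omega^g(J)\big).
\]
The coefficients of $\omega^g(J)$ lie in $\cF(a-2,e)$, by induction if $n\ge2$ and by (i), (ii) if $n=1$. The last claim of Lemma~\ref{lem:rules} finishes the proof.
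\end{proof}

\subsection{Proof of \eqref{eq:lead0}}
If $\sigma\asymp1$, both $\omega^0$ and $L_{p,q}$ are bounded. Both are multiplied by $(-1)^r$ when all $z_j$ change sign. We may therefore assume that $z$ is close to $2$. Put $\zeta_j=z_j-2$ and $\cD=\sum_j\partial_{z_j}$, and note that $|\zeta_j|\asymp\sigma^2$.

By Lemma~\ref{lem:poles}(ii), $\omega^0\prod_jy_j$ is rational. It vanishes when any variable tends to infinity, since $\omega^0=O(z_j^{-2})$. Its partial fraction expansion thus consists of terms $\prod_j(z_j\mp2)^{-d_j}$, with independent signs, $d_j\ge1$ and $\sum_jd_j\le2r-3$. Consequently
\[
\omega^0=U_r+O(\sigma^{8-5r}),
\]
where $U_r$ is $\prod_j\zeta_j^{-3/2}$ times a symmetric homogeneous polynomial of degree $r-3$ in the $1/\zeta_j$. The degree is less than $r$, so $U_r$ is determined by its coefficient of $\zeta_r^{-3/2}$.

For $|J|=r\ge3$ and $z\to\infty$, equation \eqref{eq:loop} gives
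\[
y(z)\omega^0(z,J)=\alpha\sum_j\partial_{z_j}\frac{\omega^0(J)}{z-z_j}+O(z^{-4}).
\]
Multiply by $(z+2)/4$ and compare the coefficients of $1/z$. On the right we get $\frac\alpha4\sum_j\partial_{z_j}((z_j+2)\omega^0(J))$, whose most singular part at $z_j=2$ is $\alpha\cD U_r$. On the left we get the coefficient of $(z-2)^{-1}$, plus multiples of the coefficients of $(z\mp2)^{-2}$, which are less singular. Since $y\sim2\sqrt{z-2}$, the coefficient of $\zeta_{r+1}^{-3/2}$ in $U_{r+1}$ equals $\cD U_r/\beta$. Starting from \eqref{eq:base}, we conclude that
\[
U_r=-\tfrac14\beta^{1-r}\,\cD^{r-3}\prod_j\zeta_j^{-3/2}.
\]
Finally, $m''(z_j)$ equals $-\frac14\zeta_j^{-3/2}$ times an analytic function $1+O(\zeta_j)$, and $2E=4+O(\sigma^2)$. This gives \eqref{eq:lead0}.\qed

\subsection{Proof of \eqref{eq:lead1}}
For bounded $\tau$ the claim follows from Lemma~\ref{lem:poles}(i), so let $\tau$ be large. Put $z_j=E+\eta\zeta_j$, with $\zeta_j$ in a compact subset of $\C\setminus\R$, and let $\epsilon_j=\operatorname{sgn}\Im\zeta_j$. Then $y_j=\ii\sigma\epsilon_j(1+O(1/\tau))$. We show for $r\ge2$ that
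\begin{equation}\label{eq:phi}
\sigma^{r-1}\eta^{2r-1}\omega^1(z_1,\dots,z_r)=b_r\int_\R\prod_{j=1}^r\frac{\epsilon_j}{(x-\zeta_j)^2}\,\dd x+O(1/\tau),\qquad b_r:=\frac{(r-2)!\,(2\ii)^{r-2}}\pi .
\end{equation}
The errors are analytic in the $\zeta_j$ and locally uniform, so they remain $O(1/\tau)$ under derivatives and divided differences. We use the reduced equation with $g=1$ and $\alpha=2$.

Let $r=2$. The term \eqref{eq:loop2} is $O(\sigma^{-2}\eta^{-2})=O(\eta^{-3}/\tau)$. By \eqref{eq:base}, and by the maximum principle near $\zeta_1=\zeta_2$,
\[
\eta^2\omega^0(z_1,z_2)=(\epsilon_1\epsilon_2-1)(\zeta_1-\zeta_2)^{-2}+O(1/\tau).
\]
Hence $\sigma\eta^3\omega^1(z_1,z_2)$ equals $4\ii\epsilon_1(\zeta_1-\zeta_2)^{-3}\mathbf 1_{\epsilon_1\ne\epsilon_2}+O(1/\tau)$. By the residue theorem this is \eqref{eq:phi}.

Let $r=n+1\ge3$ and denote the additional variable by $E+\eta\zeta$. By Lemma~\ref{lem:poles}, all terms on the right of the reduced equation except \eqref{eq:loop2} lie in $\cF(5n+1,2n)$. They therefore contribute $O(1/\tau)$ to \eqref{eq:phi}. In \eqref{eq:loop2} we insert the induction hypothesis. Put $\rho=(x-\zeta)^{-1}$, $\rho_j=(x-\zeta_j)^{-1}$ and $\Pi=\prod_{j\le n}\rho_j^2$. Integration by parts gives
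\[
\sum_{j=1}^n\partial_{\zeta_j}\int\frac{\rho^2-\rho_j^2}{\zeta-\zeta_j}\prod_{i\ne j}\rho_i^2\,\dd x=\int\big(n\rho^2\Pi-\rho\,\partial_x\Pi\big)\dd x=(n-1)\int\rho^2\Pi\,\dd x .
\]
Thus \eqref{eq:phi} holds with $-\ii b_{n+1}=2(n-1)b_n$, as claimed. To obtain \eqref{eq:lead1}, take $\zeta_j=\pm\ii$ and use
\[
\int_\R\frac{\dd x}{(x-\ii)^{2p}(x+\ii)^{2q}}=(-1)^r\,2^{2-2r}\pi\binom{2r-2}{2p-1}.\tag*{\qed}
\]

\section{From Gaussian to Wigner matrices}\label{sec:C}

\subsection{Proof of Proposition~\ref{prop:G}(i) for $\lambda\neq\emptyset$}
The part of $\E\Tr f(H+A)$ that is linear in $A$ equals $\E\langle f'(H)\rangle\Tr A$. This gives $\omega^0_{(1)}=-m'$. For the general claim we replace the shift by $A$ with a formal density, and then use Lemma~\ref{lem:poles}(iii). Throughout this subsection, coefficients are rational functions of $N$, and identities are meant for large $N$.

\smallskip
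\noindent\underline{Step 1: a formal density.} Let $\widehat p_\lambda(H):=\E'p_\lambda(H+\ii H')$ be the Wick ordering of $p_\lambda$, where $H'$ is an independent copy of $H$. It is a polynomial in the traces of powers of $H$. If $F$ is such a polynomial and $\E F(H+A)=\sum_\lambda F_\lambda p_\lambda(A)$, then $F=\sum_\lambda F_\lambda\widehat p_\lambda$.

The $\widehat p_\lambda$ with different $|\lambda|$ lie in different Wiener chaoses, and so are orthogonal. Those with a given size $|\lambda|\le N$ are linearly independent. Inverting their Gram matrix gives a dual basis $Q_\lambda$, with $Q_\emptyset=1$, such that $F_\lambda=\E[F(H)Q_\lambda(H)]$ for all $F$. Treat $p_1,p_2,\dots$ as formal variables and write
\[
\sum_\lambda Q_\lambda p_\lambda=e^S,\qquad S=\sum_{\lambda\ne\emptyset}S_\lambda p_\lambda .
\]
Then $\E F(H+A)=\E[F(H)e^S]$. Passing to cumulants,
\begin{equation}\label{eq:tilt}
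\cK_\lambda(f_1,\dots,f_b)=\sum_{j\ge1}\frac1{j!}\sum_{\lambda^1\cup\dots\cup\lambda^j=\lambda}\kappa\big(\Tr f_1(H),\dots,\Tr f_b(H),S_{\lambda^1},\dots,S_{\lambda^j}\big),
\end{equation}
where the $\lambda^i$ are nonempty.

Define Chebyshev polynomials by $T_k(w+1/w)=w^k+w^{-k}$, and let $x_k:=\Tr T_k(H)-N\int T_k\,\dd\rho_{\rm sc}$, where $\rho_{\rm sc}$ is the semicircle law. By \eqref{eq:Klambda} and \eqref{eq:base}, or by \cite{Jo},
\[
\E x_k=O(1),\qquad\kappa(x_k,x_l)=\alpha k\delta_{kl}+O(1/N).
\]
Write $S_\lambda=\sum_\mu S_{\lambda\mu}x_\mu$, a finite sum, with $x_\mu=\prod_ix_{\mu_i}$. The terms with $\mu=\emptyset$ do not contribute to \eqref{eq:tilt}. By the product formula, the right side of \eqref{eq:tilt} is a finite linear combination of terms
\begin{equation}\label{eq:graph}
\prod_{i=1}^jS_{\lambda^i\mu^i}\prod_{V\in\pi}\kappa(V).
\end{equation}
Here $\pi$ is a partition of the $b$ traces and of the $L=\sum_i\ell(\mu^i)$ factors of the $x_{\mu^i}$. Join $i\in[j]$ to $V\in\pi$ by one edge for each factor of $x_{\mu^i}$ in $V$. The resulting graph is connected, so its cycle rank $h=L-j-|\pi|+1$ is nonnegative.

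\smallskip
\noindent\underline{Step 2: the order of the coefficients.} We claim that
\begin{equation}\label{eq:Sorder}
S_{\lambda\mu}=O\big(N^{2-\ell(\lambda)-\ell(\mu)}\big)\qquad(\mu\ne\emptyset).
\end{equation}
This is analogous to the known bound on the coefficients of the Itzykson--Zuber integral \cite{Co}; we give a direct proof. We have $\kappa(V)=O(N^{2-|V|})$. So if the coefficients in \eqref{eq:graph} obey \eqref{eq:Sorder}, then
\begin{equation}\label{eq:graphorder}
\eqref{eq:graph}=O\big(N^{2j-\ell(\lambda)-L}N^{2|\pi|-b-L}\big)=O\big(N^{2-b-\ell(\lambda)-2h}\big).
\end{equation}
We use induction on $\ell(\lambda)$. Then \eqref{eq:graphorder} applies to the terms of \eqref{eq:tilt} with $j\ge2$. Together with \eqref{eq:Klambda}, this gives
\begin{equation}\label{eq:test}
N^b\kappa(x_{k_1},\dots,x_{k_b},S_\lambda)=O\big(N^{2-\ell(\lambda)}\big)\qquad\text{for all }b\ge1\text{ and }k_1,\dots,k_b .
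\end{equation}

The product formula shows that $N^{b-\ell(\mu)}\kappa(x_{k_1},\dots,x_{k_b},x_\mu)$ is bounded. A partition can contribute to its limit only if each block contains exactly one factor of $x_\mu$. Since $\E x_k=O(1)$, each block must also contain some $x_{k_i}$. The limit is therefore zero if $\ell(\mu)>b$. If $\ell(\mu)=b$, the limit is positive when the parts of $\mu$ are $k_1,\dots,k_b$, and zero otherwise.

Let $a$ be the largest degree in $N$ among the nonzero $N^{\ell(\mu)}S_{\lambda\mu}$ with $\mu\ne\emptyset$. Choose a shortest $\mu$ that attains it, and take its parts as $k_1,\dots,k_b$. Then the left side of \eqref{eq:test} has degree exactly $a$. Hence $a\le2-\ell(\lambda)$, which is \eqref{eq:Sorder}.

\smallskip
\noindent\underline{Step 3: the poles.} Now take $f_i=(x-z_i)^{-1}$ as formal series. In \eqref{eq:graph}, suppose that $s\ge1$ blocks $V$ contain resolvents. Such a block contains $b_V\ge1$ resolvents and, by connectedness, $n_V\ge1$ factors $x_k$. By Lemma~\ref{lem:poles}(iii), the coefficient of $N^{2-|V|-g_V}$ in $\kappa(V)$ lies in $\cF(5b_V-6+3g_V+2n_V,\,e(b_V,g_V))$. The other factors of \eqref{eq:graph} do not depend on the $z_i$.

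By \eqref{eq:graphorder}, a contribution to $\omega^g_\lambda$ has $\sum_Vg_V+2h\le g$. The subgraph spanned by $[j]$ and these $s$ blocks has cycle rank at most $h$. Hence $\sum_Vn_V\le s+j-1+h\le s+\ell(\lambda)-1+h$. It follows that
\[
\sum_V(5b_V-6+3g_V+2n_V)\le5b-4s-2+3g+2\ell(\lambda)\le5b-6+3g+2\ell(\lambda).
\]
Since also $\sum_Ve(b_V,g_V)\le e(b,g)$, the proof is complete.\qed

\subsection{Proof of Proposition~\ref{prop:C}}
Define a unital linear functional $\LL$ on polynomials in the entries of $A$ by prescribing its cumulants $\kappa_\LL$: the joint cumulants of the entries of $A$ are those of $W$ minus those of $H$. Cumulants add under convolution, so $\E F(W)=\LL\,\E F(H+A)$ for every polynomial $F$. The law of total cumulance \cite{Br} is an algebraic identity and does not require $\LL$ to be positive. Combined with \eqref{eq:Klambda}, it gives \eqref{eq:comp} with
\[
\varkappa(\lambda^1,\dots,\lambda^s):=\kappa_\LL\big(p_{\lambda^1}(A),\dots,p_{\lambda^s}(A)\big).
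\]

\begin{lemma}\label{lem:walks}
Let $k=k_1+\dots+k_n$ with all $k_i\ge1$. Then $\kappa_\LL(\Tr A^{k_1},\dots,\Tr A^{k_n})$ is a polynomial in $N^{-1/2}$ and is $O(N^{1-k/6})$. It is $O(1)$ for $n\le2$. For $n\ge3$ it equals $N^{1-n/2}(\kappa_n^\dd\mathbf 1_{k=n}+O(N^{-1/2}))$.
\end{lemma}

\begin{proof}
Expand the traces as sums over $n$ closed walks in $[N]$ and apply the product formula. A block contributes only if all its steps use the same unordered pair of indices. It needs at least two steps if the pair is diagonal, and at least three otherwise, since the off-diagonal second moments of $W$ and $H$ agree. The blocks must connect all walks. If the walks visit $v$ vertices, they thus form a connected graph in which every non-loop edge is traversed at least three times. The total contribution of such configurations is a constant times $\binom NvN^{-k/2}$. As $3(v-1)\le k$, the first bound follows.

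Next we show that
\begin{equation}\label{eq:walks}
2(v-1)\le k-n,\qquad\text{that is,}\qquad v-k/2\le1-n/2 ;
\end{equation}
compare \cite[Lemma~2.1.34]{AGZ}. Fix a spanning tree. Delete one step from each walk, choosing a step outside the tree whenever the walk has one. A walk inside the tree traverses each of its edges at least twice. So a tree edge that is traversed $\mu\ge3$ times loses at most $\mu/2$ steps, and keeps at least two. This proves \eqref{eq:walks}.

Suppose that equality holds and $v\ge2$. Then every remaining step lies on the tree, and every tree edge keeps exactly two steps, for every admissible choice of deleted steps. In particular, a walk inside the tree uses only one edge, since otherwise moving its deleted step would change the counts. For a given tree edge there are then two possibilities.

In the first, it is traversed four times, by two walks of length two. These walks share no edge with any other, so $n=2$. In the second, it is traversed three times: twice by a walk of length two, and once by a walk that has exactly one step $\{a,b\}$ outside the tree. Then $a$ and $b$ lie on different sides of the tree edge. The pair $\{a,b\}$ is traversed at least three times, so it is also the only non-tree step of another walk. That walk must cross the tree edge too, which is a contradiction.

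Hence, for $n\ne2$, equality in \eqref{eq:walks} forces $v=1$ and $k=n$. This configuration contributes $N^{1-n/2}\kappa_n^\dd$, which vanishes for $n=1$. All other configurations are smaller by a factor $N^{-1/2}$.
\end{proof}

Apply the product formula to $\varkappa$. A partition of the $n$ traces that connects the $s$ arguments has $n'\le n-s+1$ blocks. By Lemma~\ref{lem:walks}, its contribution is $O(1)$, is $O(N^{n'-n/2})$, and is $O(N^{n'-\sum_i|\lambda^i|/6})$. This gives \eqref{eq:vk}. The case $s=n\ge3$ is Lemma~\ref{lem:walks} itself.\qed

\appendix
\section{Proofs of additional technical results}

\subsection{Proof of Lemma~\ref{lem:mom}}\label{app:mom}
We follow the idea of \cite{BMP}. Recall that $Y=t(y+t)$. The imaginary parts of $z$, $m$ and $\langle G\rangle$ have the same sign, so $|y+t|=|z+m+\langle G\rangle|\ge|\Im m|\gtrsim\sigma$ on $\Omega^\circ_C$. Together with $|t|^2\le|Y|+|yt|$, this gives
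\[
|t|\lesssim|Y|/\sigma,\qquad|t|\lesssim\sigma+|Y|^{1/2}.
\]
Apply \eqref{eq:Y} with $Q=Y^{k-1}\overline Y{}^k$. This is a linear combination of tracial monomials in $t(z)$ and $t(\bar z)$. Each has weight $O(\psi^{4k-2})$ when its coefficient is included. By the estimate on NG in the proof of Lemma~\ref{lem:step}, we have $\mathrm{NG}\prec\sqrt{\eta/\sigma}\,\psi^{4k}\le N^{-1/8}\psi^{4k}$.

For the explicit terms we use $\langle|G|^2\rangle\lesssim(\sigma+|t|)/\eta$, $\|G\|\lesssim1/\eta$ and $|\partial Y/\partial t|\lesssim\sigma+|t|$. With $\Theta:=(\sigma+|t|)/(N\eta)$ we obtain
\[
\E|Y|^{2k}\lesssim\E\big[\Theta|Y|^{2k-1}+\Theta^2|Y|^{2k-2}\big]+\psi^{4k}.
\]
Since $\Theta\lesssim\psi^2+\psi|Y|^{1/2}$, Young's inequality gives $\E|Y|^{2k}\lesssim\psi^{4k}$. Hence $\E|t|^{2k}\lesssim(\psi^2/\sigma)^{2k}=(N\eta)^{-2k}$.\qed

\subsection{The Laurent series of $\Phi_k$}\label{app:ident}
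Fix polynomials $f_1,\dots,f_r$, a number $D>0$ and a large integer $l$. Let $\chi\in C_c^\infty(\R)$ equal one on $[-3,3]$, and put
\[
\varphi(x+\ii v):=\chi(v)\sum_{j\le l}\chi^{(j)}(x)\frac{(\ii v)^j}{j!}.
\]
Then $\varphi=1$ on $\{|z|\le3\}$ and $|\bar\partial\varphi|\lesssim|\Im z|^l$. The Cauchy--Pompeiu formula gives
\[
\Tr(f_j\varphi)(W)=\frac1\pi\int f_j(z)\,\bar\partial\varphi(z)\Tr G(z)\,\dd^2z .
\]
By eigenvalue rigidity \cite{BK}, the probability that $\|W\|>3$ is smaller than any power of $1/N$. All moments of $\Tr f_j(W)$ grow at most polynomially. So replacing each $f_j$ by $f_j\varphi$ changes $\kappa(\Tr f_1(W),\dots,\Tr f_r(W))$ by $O(N^{-D})$.

On the support of $\bar\partial\varphi$ we have $|y|\asymp1$, and the $\Phi_k$ are bounded. Where all $|\Im z_j|\ge N^{-1/2}$, we use the version of \eqref{eq:exp} on $\Omega_C$, with $\eta=N^{-1/2}$, $\sigma=1$ and $\Gamma$ large. The remaining region contributes $O(N^{-D})$ for large $l$, because $|\Tr G|\le N/|\Im z|$. By Stokes' theorem,
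\[
\kappa\big(\Tr f_1(W),\dots,\Tr f_r(W)\big)=\sum_{k<\Gamma}N^{-k/2}\oint\!\cdots\!\oint\Phi_k\prod_{j=1}^r\frac{-f_j(z_j)\,\dd z_j}{2\pi\ii}+O(N^{-D}),
\]
where the contours are the circles $|z_j|=3$. The left side is a Laurent polynomial in $N^{1/2}$ and $D$ is arbitrary, so the coefficients on the two sides agree. Since $\Phi_k\in\cR_0$, its Laurent series at infinity contains only negative powers of each variable. Taking monomials for the $f_j$ identifies this series with the coefficient of $N^{-k/2}$ in $\cK_W$.\qed

\end{document}
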